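\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=30mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{const}[thm]{Construction}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}

\title{Connecting threefolds by normal degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify complex projective threefolds with $h^{1,0}=h^{2,0}=0$ up to blow-ups of points and deformations through normal varieties. The geometric genus is the only invariant. The singular members of the connecting families can be taken to be Cohen--Macaulay and smooth outside one rational curve, whereas isolated singularities do not suffice.
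\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two normal projective curves can be deformed into each other if and only if they have the same genus. The purpose of this paper is to prove an analogue for projective threefolds satisfying
$$
H^1(X,\cO_X)=H^2(X,\cO_X)=0 .
$$
After sufficiently many points are blown up, two such threefolds are joined by a chain of flat families of normal projective varieties if and only if they have the same geometric genus.

\subsection{Background}

In dimension at least two, smooth varieties with the same numerical invariants can have many deformation types; see for instance \cite{Man}. The connectedness problem in moduli theory asks which degenerations are needed to join these types.

If arbitrary schemes are admitted, the answer is Hartshorne's theorem that the Hilbert scheme is connected \cite{Har}. Its proof passes through monomial schemes, which are in general reducible and non-reduced. Much less is known when the fibers have to remain varieties. Alexeev--Knutson \cite{AK} constructed proper moduli spaces in which all limits are reduced, and left the determination of their connected components open. For reduced curves, we refer to Bozlee \cite{Boz}.

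At the other extreme, one admits only mild singularities and adds birational modifications. Reid \cite{Reid} speculated that Calabi--Yau threefolds are all connected by degenerations and crepant resolutions. Large classes of them have been connected in this way (see e.g.\ \cite{GH,AGNT}). Catanese \cite{Cat} studied the corresponding problem in all Kodaira dimensions. His equivalence relation is generated by birational maps, quasi-\'etale maps and deformations with canonical singularities. It preserves the Kodaira dimension, and it has infinitely many classes already among surfaces of general type. He also observed that the relation becomes trivial if the singularities are unrestricted, since every variety is birational to a hypersurface.

We treat the case between these two. All fibers are normal, and the only birational modification is the blow-up of a smooth point.

\subsection{Main results}

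For $p\ge0$, let $\cN_p$ be the class of normal Cohen--Macaulay complex projective threefolds $X$ with
$$
h^1(\cO_X)=h^2(\cO_X)=0,\qquad h^3(\cO_X)=p .
$$
For example, a smooth divisor $W_p\subset\PP^1\times\PP^3$ of bidegree $(p+1,4)$ lies in $\cN_p$.

\begin{defn}
A \emph{normal family} is a flat projective morphism onto a variety whose closed fibers lie in $\bigcup_p\cN_p$. It is \emph{polarized} if a relatively ample line bundle is given. We write $\sim$ for the equivalence relation generated by being fibers of one normal family. We write $X[r]$ for the blow-up of $X$ at $r$ distinct smooth points.
\end{defn}

The class of $X[r]$ does not depend on the points (Lemma~\ref{lem:blowup}). We consider the following problems.

\begin{ques}\label{ques}
\phantom{A}
\begin{itemize}
\item[$(1)$] For which $X$ and $X'$ do there exist $r$ and $r'$ with $X[r]\sim X'[r']$?
\item[$(2)$] Does Hartshorne's connectedness theorem hold for normal threefolds, once points may be blown up?
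\end{itemize}
\end{ques}

Blowing up points changes neither the Kodaira dimension, nor the fundamental group, nor the Hodge structure on $H^3$. Our answer to the first question shows that none of these is an obstruction.

\begin{thm}\label{thm:main}
For every $X\in\bigcup_p\cN_p$ there is an integer $r(X)$ with the following property. If $X\in\cN_p$, $X'\in\cN_{p'}$, $r\ge r(X)$ and $r'\ge r(X')$, then
$$
X[r]\sim X'[r']\quad\Longleftrightarrow\quad p=p' .
$$
If $X$ and $X'$ are smooth, the connecting families can be chosen so that every fiber is smooth outside a curve isomorphic to $\PP^1$.
\end{thm}

The implication from left to right uses only the constancy of $\chi(\cO)$. Hence the classification is the same if arbitrary normal projective fibers are admitted.

\begin{cor}
Let $X$ be a smooth projective threefold with $h^{1,0}=h^{2,0}=0$, and put $p=p_g(X)$. Then $X[r]\sim W_p[r]$ for all $r\gg0$. If $p=0$, for instance if $X$ is rationally connected, then $X[r]\sim\PP^3[r]$ for all $r\gg0$.
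\end{cor}

We deduce Theorem~\ref{thm:main} from a polarized statement, which answers the second question. The \emph{double cone} over a smooth curve $C$ with an ample line bundle $N$ is the threefold
$$
V(C,N):=\Proj\Bigl(\bigoplus_{j\ge0}H^0(C,jN)\Bigr)[u,v],\qquad \deg u=\deg v=1 .
$$

\begin{thm}\label{thm:polarized}
Let $X_1,X_2\in\cN_p$ carry ample line bundles $L_1,L_2$ with the same Hilbert polynomial $P$. Then there are an integer $n>0$ and blow-ups $\sigma_i\colon X_i'\to X_i$ at $P(n)-2$ smooth points, with reduced exceptional divisors $E_i$, such that the following hold.
\begin{itemize}
\item[$(1)$] The line bundles $L_i':=n\sigma_i^*L_i-E_i$ are ample.
\item[$(2)$] The pairs $(X_1',L_1')$ and $(X_2',L_2')$ are joined by a chain of five polarized normal families, and every fiber is $X_1'$, $X_2'$ or a double cone.
\end{itemize}
\end{thm}

Neither the blow-ups nor the curves of singularities can be dispensed with.

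\begin{prop}\label{prop:sharp}
\phantom{A}
\begin{itemize}
\item[$(1)$] If $X\in\cN_1$ has trivial canonical sheaf, then $X\not\sim X[r]$ for every $r\ge1$.
\item[$(2)$] Let $S$ be an Enriques surface. No chain of normal families whose fibers have only isolated singularities joins $(S\times\PP^1)[r]$ to $\PP^3[r']$, for any $r$ and $r'$.
\end{itemize}
\end{prop}

\subsection{Double cones and base points}

We outline the proof of Theorem~\ref{thm:polarized}. A threefold $X\in\cN_p$ with a sufficiently positive polarization degenerates to the double cone over a curve section $(C,N)$. A deformation of $(C,N)$ gives a flat deformation of the double cone when all the numbers $h^0(jN)$ stay constant. This imposes two Brill--Noether conditions, one on $N$ and one on $2N$. We treat them in different ways.

To remove the condition on $N$, we blow up $h^0(N)$ general points of $C$. The line bundle $N$ then has no sections, which is an open condition.

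The condition on $2N$ reads $h^0(K_C-2N)=p$. The points that we have blown up are base points of $|K_C-2N|$, and we let these base points move. We specialize $C$ to a cover $\pi\colon C\to B$ of a curve section $B$ of much smaller degree, and we move some of the base points into fibers of $\pi$. The $p$ sections then come from a \emph{non-special} line bundle on $B$. By the Riemann--Roch theorem, they survive every deformation of $B$ and of this line bundle. Since the moduli space of curves is irreducible, no trace of $X$ remains.

During this motion, $N$ is recovered from $K_C-2N$ by taking a square root, and it may acquire sections again. We avoid this by a suitable choice of the root. Such a choice exists because no theta divisor contains all points of order two.

\subsection{Relation to other works and further questions}

The degeneration to a double cone is the method of sweeping out a cone \cite{Pin}, applied to two sections at once. The specialization of complete intersections to cyclic covers follows Mori \cite{Mori}. For the statement on theta divisors we use Marcucci--Pirola \cite{MP}. The form of Theorem~\ref{thm:main} is analogous to Wall's stable classification of simply connected four-manifolds \cite{Wall}. We are not aware of an earlier connectedness theorem for threefolds of arbitrary Kodaira dimension in which the fibers remain normal.

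\begin{rem}
We point out what is not proved here.
\begin{itemize}
\item[$(1)$] Theorem~\ref{thm:main} applies to Calabi--Yau threefolds, but it does not settle the problem of \cite{Reid}. Our blow-ups are not crepant, and our double cones have non-rational singularities.
\item[$(2)$] We do not know whether $r(X)$ can be bounded independently of $X$.
\item[$(3)$] A double cone has $H^2(\cO)=0$, so the method does not apply to threefolds with a non-zero holomorphic two-form.
\end{itemize}
\end{rem}

\subsection{Structure of the paper}

Section~\ref{sec:prelim} contains elementary facts on blow-ups and on curves. In Section~\ref{sec:cones}, we study double cones and their deformations. We prove Theorem~\ref{thm:polarized} in Section~\ref{sec:polarized}. In Section~\ref{sec:classification}, we adjust Hilbert polynomials by blow-ups, and prove Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp}.

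\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation and conventions}
The ground field is $\C$.
\begin{enumerate}
\item A variety is an integral quasi-projective scheme. Points and fibers are closed ones. A family of curves is smooth and projective with connected fibers.
\item Line bundles are written additively. We put $R(X,L):=\bigoplus_{j\ge0}H^0(X,jL)$.
\item We use repeatedly that the source of a smooth surjective morphism onto a variety is irreducible if all fibers are irreducible.
\item For $\mu\ge1$, we put
$$
\varphi_\mu(j):=\binom{\mu j+2}{3}=\frac{\mu^3j^3+3\mu^2j^2+2\mu j}{6}.
$$
\end{enumerate}

\subsection{Blow-ups at points}

Let $X\in\cN_p$, and let $\sigma\colon X'\to X$ be the blow-up at distinct smooth points $q_1,\dots,q_r$, with exceptional divisors $E_1,\dots,E_r$. Recall that
\begin{equation}\label{eq:push}
R\sigma_*\cO_{X'}\Bigl(-\sum\mu_iE_i\Bigr)=\bigcap_i\mathfrak m_{q_i}^{\max\{\mu_i,0\}}\qquad\text{if all }\mu_i\ge-2 .
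\end{equation}
In particular $X'\in\cN_p$. For a line bundle $L$ on $X$ and integers $\mu_i\ge1$, we obtain
\begin{equation}\label{eq:hilb}
\chi\Bigl(X',\,j\bigl(\sigma^*L-\textstyle\sum\mu_iE_i\bigr)\Bigr)=\chi(X,jL)-\displaystyle\sum_i\varphi_{\mu_i}(j).
\end{equation}

\begin{lem}\label{lem:blowup}
The class of $X[r]$ is independent of the points, and $X[r][s]\sim X[r+s]$. If $X\sim Y$, then $X[r]\sim Y[r]$.
\end{lem}

\begin{proof}
The blow-up of a flat family along disjoint sections through smooth points of the fibers is flat and commutes with base change. The configurations of $r$ distinct smooth points of $X$ form a variety. This gives the first assertion, and hence the second.

Let $\mathscr X\to T$ be a normal family, and let $U\subset\mathscr X$ be the locus where it is smooth. Then $U$ is a variety mapping onto $T$. Blowing up the diagonal section of $\mathscr X\times_TU\to U$, we get a normal family that contains $\mathscr X_t[1]$ for every $t\in T$. The last assertion follows by induction on $r$.
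\end{proof}

\begin{lem}\label{lem:ample}
Let $L$ be very ample on $X$. Suppose that three members of $|\nu L|$ meet transversally in a set $\Gamma$ of $\nu^3L^3$ smooth points, and that $q_1,\dots,q_r\in\Gamma$. If $1\le\mu_i\le\mu$ for all $i$ and $l>\nu\mu$, then $l\sigma^*L-\sum\mu_iE_i$ is ample.
\end{lem}

\begin{proof}
Let $I\subset\{1,\dots,r\}$. On the blow-up at the points $q_i$ with $i\in I$, the strict transforms of the three members have only finitely many common points. Hence $\nu\sigma^*L-\sum_{i\in I}E_i$ is nef. The class $F:=\nu\mu\,\sigma^*L-\sum\mu_iE_i$ is a sum of $\mu$ such classes, so it is nef. It is also $\sigma$-ample. Thus $F+c\,\sigma^*L$ is ample for $c\gg0$, and by convexity for every $c>0$.
\end{proof}

Three general members of $|\nu L|$ meet as in the lemma, by Bertini's theorem.

\subsection{Line bundles on curves}

We need the following result \cite[Theorem~1.1]{MP}. On a principally polarized abelian variety of dimension $g$, any translate of the theta divisor contains at most $2^{2g}-2^g$ of the $2^{2g}$ two-torsion points.

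\begin{lem}\label{lem:curves}
Let $W$ be a line bundle on a smooth projective curve $C$ of genus $g\ge1$, and let $x\in C$ be a general point.
\begin{itemize}
\item[$(1)$] If $j\in\{1,2\}$ and $h^0(W)\ge j$, then $h^0(W-jx)=h^0(W)-j$.
\item[$(2)$] If $h^1(W)>0$, then $h^0(W+x)=h^0(W)$.
\item[$(3)$] If $\deg W=2d$ with $d\le g-1$, then $W\cong2N$ for some $N$ with $h^0(N)=0$.
\end{itemize}
\end{lem}

\begin{proof}
Assertion (1) is clear for $j=1$. For $j=2$, it holds because the map defined by $|W|$ is generically unramified. Assertion (2) is the Serre dual of the case $j=1$.

For (3), choose a square root $N_0$ of $W$ and an effective divisor $F$ of degree $g-1-d$. The set of $\eta\in\Pic^0(C)$ with $h^0(N_0+F+\eta)>0$ is a translate of the theta divisor. It misses some two-torsion point $\eta$, and we take $N=N_0+\eta$.
\end{proof}

\section{Double cones}\label{sec:cones}

In this section, we degenerate threefolds to double cones, and give a criterion for two double cones to lie in one normal family.

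\subsection{Degeneration to a double cone}

\begin{lem}\label{lem:cone}
Let $N$ be an ample line bundle on a smooth connected projective curve $C$. Then
$$
V(C,N)\in\cN_p\qquad\text{with}\quad p=\sum_{i\ge2}(i-1)\,h^1(C,iN).
$$
The sheaf $\cO(1)$ is an ample line bundle, and $V(C,N)$ is smooth outside the line $\Proj\C[u,v]$.
\end{lem}

\begin{proof}
The ring $R=R(C,N)$ is a normal graded domain of dimension two. Hence $S=R[u,v]$ is normal and Cohen--Macaulay of dimension four. The sheaf $\cO(1)$ is invertible where $u$ or $v$ is non-zero. It is also invertible along $\{u=v=0\}\cong C$, because $jN$ is globally generated for all $j\gg0$. So $V=V(C,N)$ is normal and Cohen--Macaulay. The complement of the line is the total space of $N^{\oplus2}$, which is smooth.

For $i\ge1$, the group $H^i(\cO_V)$ is the degree zero part of the local cohomology $H^{i+1}_{S_+}(S)$. It vanishes for $i=1,2$. The formula for $p$ follows from
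$$
H^4_{S_+}(S)=\Bigl(\bigoplus_{i\in\Z}H^1(C,iN)\Bigr)\otimes u^{-1}v^{-1}\C[u^{-1},v^{-1}].
$$
\end{proof}

\begin{lem}\label{lem:degeneration}
Let $L$ be an ample line bundle on $X\in\cN_p$ with $H^1(jL)=H^2(jL)=0$ for all $j\ge-2$. Suppose that the zero scheme $C$ of $s_1,s_2\in H^0(L)$ is smooth of dimension one, and put $N=L|_C$. Then the following hold.
\begin{itemize}
\item[$(1)$] The curve $C$ is connected, and $X$ is smooth along $C$. The pair $s_1,s_2$ is a regular sequence in $R(X,L)$, with quotient $R(C,N)$.
\item[$(2)$] There is a polarized normal family over $\A^1$ with fiber $(X,L)$ at every $t\ne0$ and fiber $(V(C,N),\cO(1))$ at $t=0$.
\item[$(3)$] If moreover $H^3(jL)=0$ for $j\ge1$, then $h^1(2N)=p$ and $h^1(iN)=0$ for $i\ge3$.
\end{itemize}
\end{lem}

\begin{proof}
Since $C$ is smooth and is cut out by two equations, $X$ is smooth along $C$. We have the Koszul sequences
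\begin{equation}\label{eq:koszul}
0\to\cO_X((j-2)L)\to\cO_X((j-1)L)^{\oplus2}\to\mathcal I_C(jL)\to0 .
\end{equation}
For $j\ge0$, they remain exact on global sections and give $H^1(\mathcal I_C(jL))=0$. Thus the Koszul complex of $s_1,s_2$ on $R=R(X,L)$ is a resolution of $R(C,N)$. This proves (1).

By (1), $R$ is a free $\C[s_1,s_2]$-module. Therefore
$$
\mathscr S:=R[u,v,t]/(s_1-tu,\ s_2-tv),\qquad\deg u=\deg v=1,\quad\deg t=0,
$$
is free over $\C[u,v,t]$, and in particular flat over $\C[t]$. Its fibers are $R$ for $t\ne0$ and $R(C,N)[u,v]$ for $t=0$. The sheaf $\cO(1)$ on $\Proj\mathscr S$ is invertible, for the same reason as in Lemma~\ref{lem:cone}. This proves (2).

Finally, \eqref{eq:koszul} gives $H^1(C,iN)\cong H^2(\mathcal I_C(iL))\cong H^3((i-2)L)$ for $i\ge2$ under the hypothesis of (3).
\end{proof}

\subsection{Admissible pairs}

In this subsection, we fix integers $p\ge0$, $g\ge2$ and $d$ with
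\begin{equation}\label{eq:type}
\tfrac13(2g-2)<d\le g-1 .
\end{equation}
We put $a:=2g-2-2d$, so that $0\le a\le g-1$.

\begin{defn}
An \emph{admissible pair} $(C,N)$ consists of a smooth connected projective curve of genus $g$ and a line bundle of degree $d$ such that
$$
h^0(N)=0,\qquad h^0(K_C-2N)=p .
$$
Two admissible pairs are \emph{linked} if they occur in one family of curves with a line bundle, over a variety, all of whose fibers are admissible.
\end{defn}

\begin{lem}\label{lem:linked}
The double cones over two linked pairs are fibers of one polarized normal family of double cones.
\end{lem}

\begin{proof}
Let $f\colon\mathscr C\to T$ and $\mathscr N$ form a family of admissible pairs. The number $h^0(j\mathscr N_t)$ is independent of $t$. This holds by definition and Serre duality for $j\le2$, and because $3d>2g-2$ for $j\ge3$. By Grauert's theorem, each $f_*\mathscr N^{\otimes j}$ is locally free and commutes with base change. We take the relative $\Proj$ of $\bigl(\bigoplus_jf_*\mathscr N^{\otimes j}\bigr)[u,v]$.
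\end{proof}

The next lemma produces admissible pairs, and the proposition after it links them.

\begin{lem}\label{lem:existence}
Let $A$ be a line bundle on a smooth connected projective curve $C$ of genus $g$, with $h^0(A)=p$ and $\deg A\le a$. Then there is an admissible pair $(C,N)$ such that $K_C-2N-A$ is effective.
\end{lem}

\begin{proof}
A line bundle of degree less than $g-1$ has $h^1>0$. By Lemma~\ref{lem:curves}~(2), a general effective divisor $D$ of degree $a-\deg A$ satisfies $h^0(A+D)=p$. Now apply Lemma~\ref{lem:curves}~(3) to $W=K_C-A-D$.
\end{proof}

\begin{prop}\label{prop:moving}
Let $\mathscr C\to T$ be a family of curves of genus $g$ over a variety. Let $\mathscr A$ be a line bundle on $\mathscr C$ with
$$
h^0(\mathscr A_t)\ge p\quad\text{and}\quad\deg\mathscr A_t<a\qquad\text{for all }t\in T .
$$
Consider the admissible pairs $(\mathscr C_t,N)$, where $t\in T$, for which $K_{\mathscr C_t}-2N-\mathscr A_t$ is effective. Any two of them are linked.
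\end{prop}

\begin{proof}
Put $e=a-\deg\mathscr A_t\ge1$, and let $T_1$ be the $e$-fold fiber product of $\mathscr C$ over $T$. The pull-back of $\mathscr C$ to $T_1$ has a section, so its relative Picard scheme carries a Poincar\'e bundle. Let $T_2\to T_1$ be the finite \'etale cover that parametrizes the tuples $(t,x_1,\dots,x_e,N)$ with
$$
2N\cong K_{\mathscr C_t}-\mathscr A_t-x_1-\dots-x_e .
$$
The fiber of $T_2$ over $t\in T$ is the pull-back of the doubling map $\Pic^d(\mathscr C_t)\to\Pic^{2d}(\mathscr C_t)$ along a morphism $\mathscr C_t^e\to\Pic^{2d}(\mathscr C_t)$. On each factor, this morphism is the Abel--Jacobi map up to sign and translation. Hence it is surjective on fundamental groups, and the fiber is connected. Since $T_2\to T$ is smooth, $T_2$ is a variety.

At every point of $T_2$ we have $h^0(K_{\mathscr C_t}-2N)\ge h^0(\mathscr A_t)\ge p$. By semicontinuity, the admissible pairs form an open subset of $T_2$. This subset contains all the pairs in the statement.
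\end{proof}

\section{Threefolds with the same Hilbert polynomial}\label{sec:polarized}

\subsection{Overview}\label{subsec:overview}

The goal of this section is Theorem~\ref{thm:polarized}. Let $(X,L)$ be either of the two polarized threefolds in its statement. We write the Hilbert polynomial as
$$
P(j)=\frac{\delta}{6}j^3-\frac{\alpha}{4}j^2+\cdots,\qquad\delta=L^3,
$$
and define $b$ by $2b-2=2\delta+\alpha$. Replacing $L$ by $lL$ replaces $(\delta,\alpha)$ by $(l^3\delta,l^2\alpha)$. We pass to a common multiple of $L_1$ and $L_2$. By Serre vanishing, Serre duality and the hypothesis $X\in\cN_p$, we may then assume the following:
\begin{itemize}
\item $L$ is very ample, $\delta\ge p$ and $b\ge2$;
\item $H^1(jL)=H^2(jL)=0$ for all $j\in\Z$, and $H^3(jL)=0$ for $j\ge1$.
\end{itemize}

The singular locus of $X$ has dimension at most one. So two general sections $x_1,x_2\in H^0(L)$ cut out a smooth curve $B$, which has genus $b$ by \eqref{eq:koszul}. We fix these sections and put $M=L|_B$ and $A=K_B-2M$. Then $\deg M=\delta$ and $\deg A=\alpha$, and Lemma~\ref{lem:degeneration}~(3) gives
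\begin{equation}\label{eq:base}
h^0(B,A)=p,\qquad h^0(B,A-M)=0 .
\end{equation}

For an integer $k\ge2$, we define $m$, $g$, $d$ and $a$ by
\begin{gather*}
m=P(k)-2,\qquad 2g-2=2k^3\delta+k^2\alpha,\\
d=k^3\delta-m,\qquad a=2g-2-2d=k^2\alpha+2m .
\end{gather*}
Up to terms of order $k^2$, the numbers $m$, $d$, $a$, $2g-2$ and $P(2k)-2P(k)$ are respectively $\frac16$, $\frac56$, $\frac13$, $2$ and $1$ times $k^3\delta$. Hence we can fix $k$ so large that
\begin{gather}
1\le m\le(k-1)^3\delta,\qquad 2m\le P(2k)-2P(k)+1,\qquad 3d>2g-2,\label{eq:num1}\\
a>k^2(b-1+p),\qquad k\delta>2b-2 .\label{eq:num2}
\end{gather}
In particular, \eqref{eq:type} holds. Admissible pairs are taken with respect to these values of $(p,g,d)$. All the integers above are the same for $X_1$ and for $X_2$.

\begin{const}\label{const}
Let $B'$ be a smooth connected projective curve of genus $b$, and let $M'$ be a line bundle of degree $\delta$ on it. Let $f_1,f_2\in H^0(kM')$ be such that $f_1f_2$ has only simple zeros. The equations
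$$
y_1^k=f_1,\qquad y_2^k=f_2
$$
define a smooth curve $C'$ in the total space of $M'^{\oplus2}$. The projection $\pi\colon C'\to B'$ has degree $k^2$, and
\begin{equation}\label{eq:cover}
\pi_*\cO_{C'}=\bigoplus_{0\le i_1,i_2<k}\cO_{B'}(-(i_1+i_2)M'),\qquad K_{C'}=\pi^*\bigl(K_{B'}+2(k-1)M'\bigr).
\end{equation}
Thus $C'$ is connected of genus $g$. We call an admissible pair $(C',N)$ a \emph{model pair} if $K_{C'}-2N-\pi^*G$ is effective for some line bundle $G$ of degree $b-1+p$ on $B'$.
\end{const}

The notion of a model pair does not refer to $X$. The proof has three steps.
\begin{itemize}
\item[\textbf{(Step 1)}] A blow-up of $X$ degenerates to the double cone over an admissible pair.
\item[\textbf{(Step 2)}] This pair is linked to a model pair.
\item[\textbf{(Step 3)}] Any two model pairs are linked.
\end{itemize}

\subsection{Step 1: blowing up points on a curve section}

Put $H=kL$.

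\begin{lem}\label{lem:choice}
There are sections $s_1,s_2\in H^0(H)$ cutting out a smooth curve $C$, and a reduced divisor $D=q_1+\dots+q_m$ on $C$, with the following properties.
\begin{itemize}
\item[$(1)$] The section $(x_1^k-s_1)(x_2^k-s_2)$ has only simple zeros on $B$.
\item[$(2)$] If $\sigma\colon X'\to X$ is the blow-up at $q_1,\dots,q_m$ and $E$ is its reduced exceptional divisor, then $L':=\sigma^*H-E$ is ample.
\item[$(3)$] For every $j\ge1$, we have $h^0(C,jH|_C-jD)=h^0(C,jH|_C)-jm$.
\end{itemize}
\end{lem}

\begin{proof}
Let $U\subset H^0(H)^{\oplus2}$ be the dense open set of pairs that cut out a smooth curve. By Lemma~\ref{lem:degeneration}~(1), each such curve $C$ is connected of genus $g$, and
\begin{equation}\label{eq:h0}
h^0(H|_C)=P(k)-2=m,\qquad h^0(2H|_C)=P(2k)-2P(k)+1\ge2m .
\end{equation}
Hence the tuples $(s_1,s_2,q_1,\dots,q_m)$, with $(s_1,s_2)\in U$ and distinct $q_i\in C$, form a variety $I$. It suffices to show that each condition holds on a non-empty open subset of $I$.

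For (1), this is Bertini's theorem on $B$. Condition (3) always holds for $j\ge3$, because $jd>2g-2$. For $j=1,2$ it is open by semicontinuity, and it holds for general $q_i$ by \eqref{eq:h0} and Lemma~\ref{lem:curves}~(1).

Condition (2) is open. To find a point where it holds, let $\Gamma$ be the intersection of three general members of $|(k-1)L|$. The sheaf $\mathcal I_\Gamma(H)$ is globally generated. Two general sections of it have independent differentials at each point of $\Gamma$, so they cut out a smooth curve by Bertini's theorem. By \eqref{eq:num1}, we can choose $q_1,\dots,q_m$ in $\Gamma$. Then Lemma~\ref{lem:ample} gives (2).
\end{proof}

We fix such a choice and put $N=H|_C-D$.

\begin{prop}\label{prop:step1}
The pair $(C,N)$ is admissible. Moreover, $(X',L')$ and $(V(C,N),\cO(1))$ are the fibers of a polarized normal family over $\A^1$.
\end{prop}

\begin{proof}
We have $\deg N=d$. Lemma~\ref{lem:choice}~(3) gives $h^0(N)=0$ and $h^1(2N)=h^1(2H|_C)$. The latter number is $p$ by Lemma~\ref{lem:degeneration}~(3). So $(C,N)$ is admissible.

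The sections $s_1,s_2$ have independent differentials at each $q_i$. Therefore they define sections of $L'$ whose zero scheme is the strict transform of $C$, and $L'$ restricts to $N$ on it. By Lemma~\ref{lem:degeneration}~(2), it remains to prove that
$$
H^1(X',jL')=H^2(X',jL')=0\qquad\text{for }j\ge-2 .
$$
For $-2\le j\le0$, this follows from \eqref{eq:push}. Let $j\ge1$, and let $\mathcal J\subset\cO_X$ be the ideal of $\{q_1,\dots,q_m\}$. By \eqref{eq:push}, we have $H^2(jL')=H^2(jH)=0$, and $H^1(jL')$ is the cokernel of
$$
\rho\colon H^0(X,jH)\to H^0\bigl(\cO_X(jH)\otimes\cO_X/\mathcal J^j\bigr).
$$

We filter the target of $\rho$ by the images of the powers $\mathcal I_C^c$. Near $q_i$, we trivialize $H$ and complete $s_1,s_2$ to a system of local coordinates. This shows that, for $0\le c<j$, the $c$-th graded piece is
$$
\bigoplus_{c_1+c_2=c}s_1^{c_1}s_2^{c_2}\cdot H^0\bigl((j-c)H|_{(j-c)D}\bigr),
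$$
where $(j-c)D$ is regarded as a subscheme of $C$. For every $i\ge1$, the two maps
$$
H^0(X,iH)\to H^0(C,iH|_C)\to H^0(iH|_{iD})
$$
are surjective, by Lemma~\ref{lem:degeneration}~(1) and Lemma~\ref{lem:choice}~(3) respectively. Hence the subspaces $s_1^{c_1}s_2^{c_2}H^0(X,(j-c)H)$ of $H^0(X,jH)$ together map onto the $c$-th graded piece. Thus $\rho$ is surjective.
\end{proof}

\subsection{Step 2: specialization to a cover}

\begin{prop}\label{prop:step2}
The pair $(C,N)$ is linked to a model pair.
\end{prop}

\begin{proof}
We first specialize the curve. Put $f_i=x_i^k-s_i$. Let $\widehat X\to X$ be the finite flat cover defined by $y_1^k=f_1$ and $y_2^k=f_2$ in the total space of $L^{\oplus2}$. It is Cohen--Macaulay. Consider
$$
\mathscr C=\{x_1=ty_1,\ x_2=ty_2\}\subset\widehat X\times\A^1_t .
$$
For $t\ne0$, the fiber $\mathscr C_t$ is isomorphic to $\{x_1^k=t^kf_1,\ x_2^k=t^kf_2\}\subset X$. In particular $\mathscr C_1=C$. By Lemma~\ref{lem:choice}~(1), the fiber $\mathscr C_0$ is the smooth cover $\pi\colon\mathscr C_0\to B$ that Construction~\ref{const} attaches to $(B,M,f_1|_B,f_2|_B)$.

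Along a fiber of dimension one, the two equations form a regular sequence on $\widehat X$, so $\mathscr C\to\A^1$ is flat there. This morphism is projective. Hence it is a family of curves of genus $g$ over an open set $T\subset\A^1$ containing $0$ and $1$.

Over $T$, put $\mathscr A=K_{\mathscr C/T}-2H$, where $H$ is pulled back from $X$. Then $\deg\mathscr A_t=k^2\alpha<a$. For $t\ne0$, we have $h^0(\mathscr A_t)=p$ by Lemma~\ref{lem:degeneration}~(3). For $t=0$, we have $\mathscr A_0=\pi^*A$ by \eqref{eq:cover}, so $h^0(\mathscr A_0)\ge p$. Moreover,
$$
K_C-2N-\mathscr A_1=2D
$$
is effective. By Proposition~\ref{prop:moving}, it suffices to find a model pair $(\mathscr C_0,N_0)$ for which $K_{\mathscr C_0}-2N_0-\pi^*A$ is effective.

Put $h=h^1(B,A)=b-1+p-\alpha$. Let $z_1,\dots,z_h$ be general points of $B$, and put $G_l=A+z_1+\dots+z_l$. We claim that
$$
h^0(G_l)=p,\qquad h^0(G_l-M)=0\qquad\text{for }0\le l\le h .
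$$
For $l=0$, this is \eqref{eq:base}. Suppose that it holds for some $l<h$. Then $h^1(G_l)=h-l>0$. Also $h^1(G_l-M)>0$, because $\deg(G_l-M)<b-1+p-\delta\le b-1$. So Lemma~\ref{lem:curves}~(2) gives the claim for $l+1$.

The line bundle $G=G_h$ has degree $b-1+p$. Since $M$ is effective, $h^0(G-iM)=0$ for all $i\ge1$. Hence $h^0(\pi^*G)=p$ by \eqref{eq:cover}. By \eqref{eq:num2}, we have $\deg\pi^*G<a$. Lemma~\ref{lem:existence} now gives an admissible pair $(\mathscr C_0,N_0)$ such that $K_{\mathscr C_0}-2N_0-\pi^*G$ is effective. This is a model pair, and it has the required property because $G-A$ is effective.
\end{proof}

\subsection{Step 3: comparison of model pairs}

\begin{prop}\label{prop:step3}
Any two model pairs are linked.
\end{prop}

\begin{proof}
The moduli space of curves of genus $b$ with a symplectic level three structure is irreducible \cite{DM} and carries a universal curve. Pulling this curve back to itself, we get a family of curves with a section, over a variety $T_0$, in which every curve of genus $b$ occurs.

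The product $T_1=\Pic^\delta\times_{T_0}\Pic^{b-1+p}$ is a variety, and it carries Poincar\'e bundles. It parametrizes triples $(B',M',G)$. Since $k\delta>2b-2$, the spaces $H^0(kM')^{\oplus2}$ form a vector bundle over $T_1$. Let $T$ be the open subset of its total space where $f_1f_2$ has only simple zeros.

Construction~\ref{const} gives a family of curves of genus $g$ over the variety $T$, with a line bundle $\mathscr A$ whose fibers are the bundles $\pi^*G$. By the Riemann--Roch theorem,
$$
h^0(\pi^*G)\ge h^0(G)\ge\deg G+1-b=p
$$
at every point of $T$. By \eqref{eq:num2}, we have $\deg\pi^*G<a$. The assertion follows from Proposition~\ref{prop:moving}.
\end{proof}

\subsection{Result}

\begin{proof}[Proof of Theorem~\ref{thm:polarized}]
Let $n$ be the product of $k$ and the multiple taken in Section~\ref{subsec:overview}. Apply Lemma~\ref{lem:choice} and Propositions~\ref{prop:step1} and \ref{prop:step2} to $X_i$ for $i=1,2$. We obtain polarized blow-ups $(X_i',L_i')$, admissible pairs $(C_i,N_i)$ and model pairs $(C_i^0,N_i^0)$. By Proposition~\ref{prop:step3} and Lemma~\ref{lem:linked}, any two consecutive terms of
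$$
X_1',\quad V(C_1,N_1),\quad V(C_1^0,N_1^0),\quad V(C_2^0,N_2^0),\quad V(C_2,N_2),\quad X_2'
$$
lie in one polarized normal family of the required kind.
\end{proof}

\section{Classification up to normal deformations}\label{sec:classification}

In this section, we remove the assumption on Hilbert polynomials from Theorem~\ref{thm:polarized}.

\subsection{Matching Hilbert polynomials}

\begin{lem}\label{lem:matching}
Let $X,X_1,X_2\in\cN_p$.
\begin{itemize}
\item[$(1)$] Suitable blow-ups $X_1[r_1]$ and $X_2[r_2]$ carry ample line bundles with the same Hilbert polynomial.
\item[$(2)$] Suitable blow-ups $X[7]$ and $X[8]$ carry ample line bundles with the same Hilbert polynomial.
\end{itemize}
\end{lem}

\begin{proof}
(1) Choose very ample line bundles $L_i$ on $X_i$. Let $l_1$ be a large multiple of $72$, and let $l_2$ be a multiple of $72$ closest to $l_1(L_1^3/L_2^3)^{1/3}$. Since $\chi(\cO_{X_1})=\chi(\cO_{X_2})$, we can write
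$$
\chi(X_1,jl_1L_1)-\chi(X_2,jl_2L_2)=\frac{c_3j^3+c_2j^2+c_1j}{6}.
$$
Six times an integer-valued cubic polynomial has integer coefficients, so each $c_i$ is a multiple of $72$. By the choice of $l_2$, each $c_i$ is $O(l_1^2)$.

The linear system
$$
\sum_{\mu=1}^3\mu^3n_\mu=c_3,\qquad3\sum_{\mu=1}^3\mu^2n_\mu=c_2,\qquad2\sum_{\mu=1}^3\mu\,n_\mu=c_1
$$
has determinant $\pm72$. Hence it has an integral solution with $n_\mu=O(l_1^2)$, and the difference above equals $\sum_\mu n_\mu\varphi_\mu(j)$.

For each $\mu$, we choose $n_\mu$ points on $X_1$ if $n_\mu\ge0$, and $-n_\mu$ points on $X_2$ otherwise. We give these points the multiplicity $\mu$. There are $O(l_1^2)$ points in all. So on each $X_i$ they can be placed in the intersection of three general members of $|\nu L_i|$, with $\nu=O(l_1^{2/3})$.

We blow up the points, and subtract the exceptional divisors, with their multiplicities, from the pull-back of $l_iL_i$. For large $l_1$ we have $3\nu<l_i$, so the two resulting line bundles are ample by Lemma~\ref{lem:ample}. Their Hilbert polynomials agree by \eqref{eq:hilb}.

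(2) The expression $\varphi_\mu(j)$ is cubic in $\mu$ and vanishes at $\mu=0$. Its fourth difference in $\mu$ is zero, that is,
$$
4\varphi_1+4\varphi_3=6\varphi_2+\varphi_4 .
$$
Take a large multiple of a very ample line bundle on $X$. Blow up eight points with multiplicities $1,1,1,1,3,3,3,3$ on the one hand, and seven points with multiplicities $2,2,2,2,2,2,4$ on the other. We conclude by Lemma~\ref{lem:ample} and \eqref{eq:hilb}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X\in\cN_p$. By Lemma~\ref{lem:matching}~(2), Theorem~\ref{thm:polarized} and Lemma~\ref{lem:blowup}, there is an $m$ with $X[7+m]\sim X[8+m]$. Put $r(X)=7+m$. Applying Lemma~\ref{lem:blowup} again, we get $X[r]\sim X[r+1]$ for all $r\ge r(X)$. So all these blow-ups lie in one class.

Let $X'\in\cN_p$ as well. By Lemma~\ref{lem:matching}~(1) and Theorem~\ref{thm:polarized}, we have $X[s]\sim X'[s']$ for some $s$ and $s'$. By Lemma~\ref{lem:blowup}, we may increase $s$ and $s'$ by the same amount until $s\ge r(X)$ and $s'\ge r(X')$. Hence $X[r]\sim X'[r']$ for all $r\ge r(X)$ and $r'\ge r(X')$. Conversely, $\chi(\cO)=1-p$ is constant in flat families.

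Every fiber used above is obtained from $X$, from $X'$ or from a double cone by successively blowing up smooth points. So the last assertion follows from Lemma~\ref{lem:cone}.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(1) Let $L$ be an ample line bundle on $Y\in\cN_1$. By Serre duality $h^0(\omega_Y)=1$, so $K_Y$ is an effective Weil divisor. Thus $\omega_Y$ is trivial if and only if $K_Y\cdot L^2=0$. By adjunction on a smooth curve cut out by a very ample multiple of $L$, the Hilbert polynomial determines $K_Y\cdot L^2$. Hence triviality of the canonical sheaf is preserved by $\sim$ on $\cN_1$. The canonical sheaf of $X[r]$ is non-trivial for $r\ge1$.

(2) Let $\mathscr X\subset\PP^N\times T$ be a normal family whose fibers have isolated singularities. A general hyperplane section of $\mathscr X_t$ is a smooth surface contained in the smooth locus $\mathscr X_t^{\mathrm{sm}}$. The Lefschetz theorem of Goresky--MacPherson \cite[Part~II, \S1.1]{GM} states that a general hyperplane section of a smooth connected quasi-projective threefold has the same fundamental group as the threefold. All smooth hyperplane sections of $\mathscr X_t$ are diffeomorphic, so each of them has fundamental group $\pi_1(\mathscr X_t^{\mathrm{sm}})$.

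A hyperplane that cuts one fiber in a smooth surface cuts the nearby fibers in smooth surfaces diffeomorphic to it. Hence $\pi_1(\mathscr X_t^{\mathrm{sm}})$ is independent of $t$. This group is $\Z/2\Z$ for $(S\times\PP^1)[r]$, and it is trivial for $\PP^3[r']$.
\end{proof}

\begin{thebibliography}{AGNT}

\bibitem[AK]{AK} V.~Alexeev and A.~Knutson, \emph{Complete moduli spaces of branchvarieties}, J. Reine Angew. Math. \textbf{639} (2010), 39--71.

\bibitem[AGNT]{AGNT} L.~Anderson, J.~Gray, R.~Nally and W.~Taylor, \emph{An elliptic approach to Reid's fantasy}, arXiv:2606.08427.

\bibitem[Boz]{Boz} S.~Bozlee, \emph{Close connectedness of the moduli stack of reduced curves}, arXiv:2604.03930.

\bibitem[Cat]{Cat} F.~Catanese, \emph{Q.E.D. for algebraic varieties}, J. Differential Geom. \textbf{77} (2007), 43--75.

\bibitem[DM]{DM} P.~Deligne and D.~Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

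\bibitem[GM]{GM} M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[GH]{GH} P.~Green and T.~H\"ubsch, \emph{Connecting moduli spaces of Calabi--Yau threefolds}, Comm. Math. Phys. \textbf{119} (1988), 431--441.

\bibitem[Har]{Har} R.~Hartshorne, \emph{Connectedness of the Hilbert scheme}, Publ. Math. IH\'ES \textbf{29} (1966), 5--48.

\bibitem[Man]{Man} M.~Manetti, \emph{On the moduli space of diffeomorphic algebraic surfaces}, Invent. Math. \textbf{143} (2001), 29--76.

\bibitem[MP]{MP} V.~O.~Marcucci and G.~P.~Pirola, \emph{Points of order two on theta divisors}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. \textbf{23} (2012); arXiv:1202.1517.

\bibitem[Mor]{Mori} S.~Mori, \emph{On a generalization of complete intersections}, J. Math. Kyoto Univ. \textbf{15} (1975), 619--646.

\bibitem[Pin]{Pin} H.~Pinkham, \emph{Deformations of algebraic varieties with $G_m$ action}, Ast\'erisque \textbf{20} (1974).

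\bibitem[Rei]{Reid} M.~Reid, \emph{The moduli space of $3$-folds with $K=0$ may nevertheless be irreducible}, Math. Ann. \textbf{278} (1987), 329--334.

\bibitem[Wal]{Wall} C.~T.~C.~Wall, \emph{On simply-connected $4$-manifolds}, J. London Math. Soc. \textbf{39} (1964), 141--149.

\end{thebibliography}

\end{document}
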